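# One cancellation and one quotient: short proofs of Brzeziński's theorems on trusses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeziński proved that five distributive laws between a group and a semigroup are equivalent, that they produce two actions and a 1-cocycle, and that in the two-sided abelian case they produce a ring. He also proved Hopf algebra versions of the first two results. We give shorter, self-contained proofs. The five-fold equivalence follows from a single cancellation. The ring is a quotient of an augmentation ideal, so its associativity needs no calculation. The Hopf theorems follow from the same two lemmas as the set-theoretic ones, with no cocommutativity assumption.

## 1. The theorems

The main result of [B1] is the structure theory of the truss distributive law. It is spread over five theorems, and we prove all five. Numbering refers to the arXiv text. The operation written $\diamond$ there is written here as juxtaposition, with identity $1$. Rings need not have an identity.

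**Theorem A** ([B1, Theorems 2.5 and 2.9]). *Let $A$ be a group with a second associative operation $\circ$.*

**(i)** *The following conditions are equivalent. Each identity is required for all values of its variables.*

1. $a\circ(bc)=(a\circ b)\,\sigma(a)^{-1}(a\circ c)$ *for some map $\sigma:A\to A$.*
2. $a\circ(bc)=(a\circ b)\,\lambda_a(c)$ *for some maps $\lambda_a:A\to A$.*
3. $a\circ(bc)=\mu_a(b)\,(a\circ c)$ *for some maps $\mu_a:A\to A$.*
4. $a\circ(bc)=\kappa_a(b)\,\hat\kappa_a(c)$ *for some maps $\kappa_a,\hat\kappa_a:A\to A$.*
5. $a\circ(bc^{-1}d)=(a\circ b)(a\circ c)^{-1}(a\circ d)$.

**(ii)** *Suppose they hold, so that $A$ is a* skew truss. *Then $\sigma(a)=a\circ1$. The formulas*
$$\lambda_a(b)=\sigma(a)^{-1}(a\circ b),\qquad \mu_a(b)=(a\circ b)\,\sigma(a)^{-1}$$
*define left actions of $(A,\circ)$ by endomorphisms of the group $A$, and*
$$\sigma(a\circ b)=\sigma(a)\,\lambda_a(\sigma(b))=\mu_a(\sigma(b))\,\sigma(a).$$

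**Theorem B** ([B1, Theorem 5.2] for $\sigma=\tau$; [ABR, Theorem 4.3] in general). *Let $(A,+)$ be an abelian group with an associative operation $\circ$ and maps $\sigma,\tau:A\to A$ such that*
$$a\circ(b+c)=a\circ b+a\circ c-\sigma(a),\qquad (a+b)\circ c=a\circ c+b\circ c-\tau(c).$$
*Then*
$$a\bullet b=a\circ b-a\circ0-0\circ b+0\circ0$$
*makes $(A,+,\bullet)$ an associative ring. Maps preserving $+$ and $\circ$ preserve $\bullet$, so the construction is a functor. If $\sigma=\tau$, then $a\bullet b=a\circ b-\sigma(a+b)$.*

For coalgebras we write $\Delta(a)=a_1\otimes a_2$, with summation understood.

**Theorem C** ([B1, Theorems 6.4 and 6.5]). *Let $A$ be a Hopf algebra over a field $k$, with counit $\varepsilon$ and antipode $S$. Let $\circ$ be an associative product given by a coalgebra map $m:A\otimes A\to A$.*

**(i)** *The following conditions are equivalent.*

1. $a\circ(bc)=(a_1\circ b)\,S\sigma(a_2)\,(a_3\circ c)$ *for some coalgebra map $\sigma:A\to A$.*
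2. $a\circ(bc)=(a_1\circ b)\,\lambda(a_2\otimes c)$ *for some linear map $\lambda:A\otimes A\to A$.*
3. $a\circ(bc)=\mu(a_1\otimes b)\,(a_2\circ c)$ *for some linear map $\mu:A\otimes A\to A$.*
4. $a\circ(bc)=\kappa(a_1\otimes b)\,\hat\kappa(a_2\otimes c)$ *for some linear maps $\kappa,\hat\kappa:A\otimes A\to A$, at least one of which is a coalgebra map.*
5. $a\circ(bS(c)d)=(a_1\circ b)\,S(a_2\circ c)\,(a_3\circ d)$.

**(ii)** *Suppose they hold, so that $A$ is a* Hopf truss. *Then $\sigma(a)=a\circ1$. Each of*
$$a\triangleright b=S\sigma(a_1)\,(a_2\circ b),\qquad a\blacktriangleright b=(a_1\circ b)\,S\sigma(a_2)$$
*makes $A$ a module algebra over $(A,\circ)$. That is,*
$$a\triangleright(bc)=(a_1\triangleright b)(a_2\triangleright c),\qquad a\triangleright1=\varepsilon(a)1,\qquad a\triangleright(b\triangleright c)=(a\circ b)\triangleright c,$$
*and likewise for $\blacktriangleright$. Moreover,*
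$$\sigma(a\circ b)=\sigma(a_1)\,(a_2\triangleright\sigma(b))=(a_1\blacktriangleright\sigma(b))\,\sigma(a_2).$$

## 2. Earlier proofs and what is new

The theorems are known. The contribution consists of three simplifications of their proofs.

**The equivalence.** In [B1], Theorem A(i) takes four separate arguments, for (2)⇒(1), (3)⇒(1), (4)⇒(2) and (1)⇒(5). The last uses a preliminary lemma on inverses. The equivalence of (1) and (5) is credited there to Kinyon. We prove (4)⇒(5) directly, in one line. The remaining implications are then specialisations.

**The ring.** In [B1], associativity is proved by expanding both triple products into eight terms, using identities for $\sigma$ and $\sigma^2$. Andruszkiewicz, Brzeziński and Rybołowicz [ABR] later attached a ring to every element of a two-sided truss, and their theorem is the reference in current work [AR]. One can also obtain the ring by embedding the truss in a larger ring, built from a coproduct of heaps [BR, Lemma 3.13]. That moves the work into the construction of the larger ring.

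We instead map onto $A$ from a ring that is already associative. No triple product is expanded, and no action or extension is constructed. The map is modelled on the classical map from the augmentation ideal of a circle group onto its radical ring (see [S]). There the target is known to be a ring. Here the map proves that it is one.

**The Hopf theorems.** In [B1], the set-theoretic calculations are redone in Sweedler notation, after two further lemmas whose proofs use five-fold coproducts. Later work in braided categories refers back to these proofs [GR]. Identities of skew braces can be transferred to cocommutative Hopf braces by linearisation (see [BGS]), but Theorem C does not assume cocommutativity. We observe that the Hopf truss law says that a certain map between convolution monoids is affine. The lemmas that prove Theorem A then apply unchanged.

**What is not claimed.** For groups, Lemma 2 below is the classical composition rule for affine maps, which underlies the description of heap maps by the holomorph [C], [B3]. Other short proofs of the action property appear in [B2, Proposition 2.1] and, under extra hypotheses, in [F]. I claim no novelty for the proof of Theorem A(ii), only for the use of the same lemma in Theorem C. For [ABR, Theorem 4.3], I rely on its published description and its restatement in [AR], and I make no line-by-line comparison with its proof.

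No result from these references is used below.

## 3. Two lemmas and the proof of Theorem A

Let $f:G\to H$ be a function between monoids, with $f(1)$ invertible. We need monoids only for Theorem C. For groups, every statement about invertibility can be skipped.

**Lemma 1.** *Suppose that $f(xy)=p(x)q(y)$ for all $x,y\in G$, where $p,q:G\to H$ are functions and one of $p(1),q(1)$ is invertible. If $y$ and $f(y)$ are invertible, then for all $x,z\in G$,*
$$f(xy^{-1}z)=f(x)f(y)^{-1}f(z).$$

*Proof.* Since $f(1)=p(1)q(1)$ and $f(y)=p(1)q(y)$, both $p(1)$ and $q(y)$ are invertible. Factor the three arguments as $(xy^{-1})\cdot y$, $1\cdot y$ and $1\cdot z$. Then
$$f(x)f(y)^{-1}f(z)=p(xy^{-1})q(y)\,\bigl(p(1)q(y)\bigr)^{-1}\,p(1)q(z)=p(xy^{-1})q(z)=f(xy^{-1}z).\qquad\square$$

Put $f^\lambda(x)=f(1)^{-1}f(x)$ and $f^\mu(x)=f(x)f(1)^{-1}$. Call $f$ **affine** if, for all $x,y\in G$,
$$f(xy)=f(x)f(1)^{-1}f(y).\tag{$\dagger$}$$

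**Lemma 2.** *If $f$ is affine, then $f^\lambda$ and $f^\mu$ are monoid homomorphisms. If $g:H\to K$ is also affine, then $g(f(1))$ is invertible and the composite satisfies*
$$(gf)^\lambda=g^\lambda f^\lambda,\qquad (gf)^\mu=g^\mu f^\mu.$$

*Proof.* For the first claim, multiply $(\dagger)$ by $f(1)^{-1}$ on the left or on the right. Homomorphisms preserve invertibility, so $g(f(1))=g(1)\,g^\lambda(f(1))$ is invertible. Now apply $g$ to $f(x)=f(1)f^\lambda(x)=f^\mu(x)f(1)$. By $(\dagger)$ for $g$,
$$g(f(x))=g(f(1))\;g^\lambda(f^\lambda(x))=g^\mu(f^\mu(x))\;g(f(1)).\qquad\square$$

**Proof of Theorem A.** Write $L_a(b)=a\circ b$.

(i) Condition (1) is a special case of both (2) and (3), and each of these is a special case of (4). Lemma 1 with $f=L_a$ gives (4)⇒(5). Setting $c=1$ gives (5)⇒(1).

(ii) Setting $b=c=1$ in (1) gives $\sigma(a)=L_a(1)$. So $L_a$ is affine, with $L_a^\lambda=\lambda_a$ and $L_a^\mu=\mu_a$. Associativity says that $L_{a\circ b}=L_aL_b$. By Lemma 2, $\lambda$ and $\mu$ are therefore actions by endomorphisms. Finally, by the definitions, all three members of the cocycle identity equal $a\circ b\circ1$. $\square$

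## 4. Proof of Theorem B

This proof is independent of Section 3.

Setting the summands equal to $0$ in the two laws gives $\sigma(a)=a\circ0$ and $\tau(c)=0\circ c$. The laws therefore say that $b\mapsto a\circ b-a\circ0$ and $a\mapsto a\circ b-0\circ b$ are additive. In either variable, $a\bullet b$ is a difference of two such maps. Hence $\bullet$ is biadditive.

Let $\mathbb Z[A]$ be the semigroup ring of $(A,\circ)$. It has one basis element $[a]$ for each $a\in A$, including $0$, and $[a][b]=[a\circ b]$. The elements with coefficient sum zero form its augmentation ideal $I$, which is spanned by the differences $[a]-[0]$. Define an additive map
$$\pi:I\to A,\qquad \pi\Bigl(\sum n_a[a]\Bigr)=\sum n_a\,a.$$
Then $\pi([a]-[0])=a$, so $\pi$ is onto. The definition of $\bullet$ reads
$$a\bullet b=\pi\bigl(([a]-[0])([b]-[0])\bigr).$$
Thus $\pi(u)\bullet\pi(v)=\pi(uv)$ for $u,v$ in a spanning set, and by biadditivity for all $u,v\in I$. So $(A,+,\bullet)$ is a homomorphic image of the associative ring $I$, and is itself an associative ring.

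The product $\bullet$ is defined from $\circ$ and the group operations alone, which gives functoriality. If $\sigma=\tau$, then $b\circ0=0\circ b$, and
$$\sigma(a+b)=(a+b)\circ0=a\circ0+0\circ b-0\circ0.$$
This gives the last formula of the theorem. $\square$

## 5. Proof of Theorem C

For a coalgebra $C$, let $M(C)=\operatorname{Hom}_k(C,A)$ be the convolution monoid. Its product is $(x*y)(t)=x(t_1)y(t_2)$, and its identity is $t\mapsto\varepsilon(t)1$. By the antipode axiom, every coalgebra map $x:C\to A$ is invertible in $M(C)$, with inverse $Sx$. We identify $M(k)$ with $A$, and $A\otimes k$ with $A$.

The role of left multiplication is now played by
$$L_C:M(C)\to M(A\otimes C),\qquad L_C(x)(a\otimes t)=a\circ x(t).$$
We need only $C=k$ and $C=A$. Since $m$ is a coalgebra map, $L_C$ sends coalgebra maps to coalgebra maps. In particular, $L_C(1)$ is invertible.

**(i)** As before, (1) is a special case of both (2) and (3). Each of these is a special case of (4), because $m$ is a coalgebra map. Setting $c=1$ in (5) gives (1), with the coalgebra map $\sigma(a)=a\circ1$.

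Assume (4). For $x\in M(A)$, define
$$p(x)(a\otimes t)=\kappa(a\otimes x(t)),\qquad q(x)(a\otimes t)=\hat\kappa(a\otimes x(t)).$$
Substituting $b=x(t_1)$ and $c=y(t_2)$ in (4) gives $L_A(x*y)=p(x)*q(y)$. One of $p(1),q(1)$ is a coalgebra map, and so is invertible. The coalgebra maps $\mathrm{id}_A$ and $L_A(\mathrm{id}_A)=m$ have inverses $S$ and $Sm$. Lemma 1 with $y=\mathrm{id}_A$ therefore gives
$$L_A(x*S*z)=L_A(x)*Sm*L_A(z).$$
Take $x(t)=\varepsilon(t)b$ and $z(t)=\varepsilon(t)d$, and evaluate at $a\otimes c$. The result is (5).

**(ii)** Put $s=L_k(1)$, so that $s(a)=a\circ1$. Setting $b=c=1$ in (1) gives $s=s*\sigma^{-1}*s$ in the group of units of $M(A)$. Hence $\sigma=s$.

It follows that $L_C(1)^{-1}(a\otimes t)=\varepsilon(t)S\sigma(a)$. So (1), with $b=x(t_1)$ and $c=y(t_2)$, says exactly that $L_C$ is affine. Also
$$L_C^\lambda(x)(a\otimes t)=a\triangleright x(t),\qquad L_C^\mu(x)(a\otimes t)=a\blacktriangleright x(t).$$
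By Lemma 2, the maps $L_k^\lambda,L_k^\mu:A\to M(A)$ preserve products and identities. These are the first two module algebra axioms for $\triangleright$ and $\blacktriangleright$.

Define $P:M(A)\to M(A\otimes A)$ by $P(x)(a\otimes b)=x(a\circ b)$. Since $m$ is a coalgebra map, $P$ is a monoid homomorphism. It is thus affine, with $P^\lambda=P^\mu=P$. Associativity of $\circ$ says that $L_AL_k=PL_k$. Lemma 2 gives
$$L_A^\lambda L_k^\lambda=PL_k^\lambda,\qquad L_A^\mu L_k^\mu=PL_k^\mu.$$
Apply these maps to $c$ and evaluate at $a\otimes b$:
$$a\triangleright(b\triangleright c)=(a\circ b)\triangleright c,\qquad a\blacktriangleright(b\blacktriangleright c)=(a\circ b)\blacktriangleright c.$$

Finally, $L_k(x)=\sigma*L_k^\lambda(x)=L_k^\mu(x)*\sigma$ by definition. Take $x=\sigma(b)$ and evaluate at $a$. The left side is $a\circ b\circ1=\sigma(a\circ b)$, so this is the cocycle identity. $\square$

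## 6. Complements

The proofs are complete. Three further facts follow at once.

**Braces** ([B1, Lemma 4.3]). Suppose that $\sigma$ in Theorem A is bijective, and put $a\star b=\sigma^{-1}(a)\circ b$, where $\sigma^{-1}$ is the inverse function. Then $\sigma(a\circ b)=a\circ\sigma(b)=\sigma(a)\star\sigma(b)$, so $(A,\star)\cong(A,\circ)$. Condition (1) at $\sigma^{-1}(a)$ is the brace law
$$a\star(bc)=(a\star b)\,a^{-1}(a\star c).$$
If $(A,\circ)$ is a group, then $\sigma$ is a right translation and hence bijective, so we obtain a skew brace.

**Other base points.** In Theorem B, fix $e\in A$. Applying $\pi$ to $([a]-[e])([b]-[e])$ gives
$$(a-e)\bullet(b-e)=a\circ b-a\circ e-e\circ b+e\circ e.$$
So translation by $e$ carries $(A,+,\bullet)$ isomorphically onto the ring with operations
$$a+_eb=a+b-e,\qquad a\bullet_eb=a\circ b-a\circ e-e\circ b+e\circ e+e.$$
This recovers the rings of [ABR] and their independence of $e$. It also gives [B1, Corollary 5.3], where the final $e+e$ in the arXiv text should read $e$.

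**Finite dimension.** If $A$ is finite-dimensional, the coalgebra map requirement in condition (4) of Theorem C can be dropped. Indeed, $p(1)*q(1)=L_A(1)$ is then a unit of a finite-dimensional algebra, so both factors are units. This is all that Lemma 1 requires.
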